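\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{``Slicing'' only the Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal found a $4$-manifold $M$ such that the Hopf link bounds disjoint copies of $M$ in the $4$-ball while the Borromean rings do not, provided that all copies are embedded in a standard way. We construct a manifold $M$ for which the Hopf link is still $M$-slice, and for which every link bounding disjoint copies of $M$, embedded in any way, is link-homotopic to a split union of Hopf links and unknots and has the same Milnor invariants as that union. Such split unions are $M$-slice whenever the Hopf link is, so the result is best possible up to link homotopy.
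\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Slicing a link is a disjoint embedding problem for $2$-handles in the $4$-ball. The A-B slice approach to $4$-dimensional surgery \cite{F, FL} leads to the same problem for other manifolds. Let $M$ be a compact smooth $4$-manifold with a circle $\gamma\subset\partial M$. Write $\partial^+M$ for a tubular neighborhood of $\gamma$ in $\partial M$, and $\partial^-M$ for the closure of its complement. An embedding $(M,\gamma)\hookrightarrow(D^4,S^3)$ is understood to meet $S^3$ exactly in $\partial^+M$, which is mapped onto a tubular neighborhood of a knot.

Fix one smooth embedding, and call the embeddings smoothly isotopic to it {\em standard}. Following Krushkal \cite{K3}, a link $L=(l_1,\ldots,l_n)$ is {\em $M$-slice} if there are disjoint standard embeddings $f_k$ with $f_k(\gamma)=l_k$. We call $L$ {\em weakly $M$-slice} if there are disjoint topological embeddings with $f_k(\gamma)=l_k$, with no condition on their isotopy classes, orientations or framings.

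The main theorem of \cite{K3} provides a manifold $M$ such that the Hopf link is $M$-slice and the Borromean rings are not. It excludes one link, and its proof needs the embeddings to be standard. This hypothesis has real content: there are manifolds for which the Borromean rings are weakly $M$-slice, although all $M$-slice links are homotopically trivial \cite{K1, K2}. We remove the hypothesis, and at the same time exclude every link-homotopy class that can be excluded.

\begin{thm} \label{main theorem} \sl
There is a compact smooth $4$-manifold $(M,\gamma)\subset(D^4,S^3)$ with the following properties.
\begin{enumerate}
\item The Hopf link is $M$-slice.
\item Every weakly $M$-slice link is link-homotopic to a split union of Hopf links and unknots. It has the same Milnor $\bar\mu$-invariants as this split union, including those with repeated indices.
\end{enumerate}
\end{thm}

In particular, a weakly $M$-slice link with trivial linking numbers has no non-zero $\bar\mu$-invariant. So one manifold rules out the Borromean rings, all their iterated and ramified Bing doubles, and the Whitehead link. It also rules out the $(2,4)$ torus link and the chain of three circles. On the other hand, if the Hopf link is $M$-slice for some $M$, then taking sublinks and boundary connected sums of $4$-balls shows that all split unions of Hopf links and unknots are $M$-slice. Thus no further link-homotopy class can be removed from (2). The theorem does not classify $M$-slice links up to concordance; see section \ref{AB section}.

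The manifold $M$ is obtained from a decomposition $D^4=A\cup B$ by adding one $2$-handle to the boundary connected sum $A\natural B$. It embeds in each of $A$ and $B$, and this gives (1); see sections \ref{construction section} and \ref{Hopf section}. As in \cite{K3}, the obstruction begins with polynomial equations over $\Z$ for the linking numbers between the handles of different copies. We choose $A$ and $B$ so that these equations can be solved for any number of copies (section \ref{linking section}). The copies turn out to interact only in disjoint pairs, each resembling the solution for the Hopf link. Section \ref{obstruction section} shows that there is no further linking of higher order. Three algebraic lemmas are proved in the Appendix.

Several ingredients come from earlier work. Decompositions described by exchanging $1$- and $2$-handles go back to Freedman and Lin \cite{FL}. The use of a $2$-cell attached along a commutator, together with Stallings' theorem \cite{S}, to restrict embeddings in $4$-space is due to Freedman, Krushkal and Teichner \cite{FKT}. The control of a graded algebra by relations with non-overlapping leading words follows Anick \cite{A} and Labute \cite{L}.

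\section{Construction of $M$} \label{construction section}

\subsection{A link with prescribed triple linking numbers}
The triple linking numbers of a link with trivial linking numbers are the coefficients of an alternating $3$-form $\Omega$ in its meridians. Identify $g\wedge h$ with $[g,h]=gh-hg$, and let $\partial_g$ denote contraction, so that $\partial_g(g\wedge h\wedge k)=h\wedge k$. Then the longitude of the component with meridian $g$ has Magnus expansion $1+\partial_g\Omega+O(3)$. Here and below $O(d)$ stands for terms of degree at least $d$.

Let $v=(v_1,\ldots,v_{36})$ be a family of $36$ symbols. Give them second names $v^+_{rs}$, $v^-_{rs}$, where $1\leq r\leq 6$ and $1\leq s\leq 3$, in such a way that $v_1=v^+_{13}$ and $v_2=v^+_{23}$. We call $s$ the {\em sheet} of the symbol. Enumerate the pairs $(r,r')\in\{1,\ldots,6\}^2$ in any order by $e=1,\ldots,36$, and put
\[
q_e(v)=\sum_{s=1}^3 v^+_{rs}\wedge v^-_{r's},\qquad p(v)=v_1\wedge v_2 .
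\]
For two such families $x,y$ and one more symbol $t$, define
\begin{equation} \label{Omega}
\Omega_0(x,y)=3\sum_e q_e(x)\wedge y_e+2\sum_e x_e\wedge q_e(y),\qquad \Omega=\Omega_0+t\wedge p(y).
\end{equation}

We realize $\Omega$ by a pure braid on $73$ strands labeled by these symbols, with $y_1,y_2,t$ last. Given three strands, a commutator of two standard pure braid generators on them has triple linking number $\pm1$, and it becomes trivial if any of the three is deleted. Let $\sigma_0$ be a product of such commutators and their inverses on the first $72$ strands, taken according to the terms of $\Omega_0$. Let $\sigma_1$ be the Borromean braid on the last three strands in which $t$ travels along the commutator $[y_1,y_2]$. Denote the closure of $\sigma_0\sigma_1$ by $J_x\cup J_y\cup\beta$, where $\beta$ is the component $t$.

Each term of $\Omega_0$ involves both an $x$ and a $y$. Therefore $J_x\cup\beta$ and $J_y$ are unlinks. Let $N$ be the exterior of $\beta$ in the zero-framed surgery on $J_x\cup J_y$.

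\begin{lemma} \label{words} \sl
The group $\pi_1N$ is generated by meridians $x_e,y_e,t$. The longitudes are words $\lambda_{x_e},\lambda_{y_e},\lambda_t$ in these generators, the first two kinds are trivial in $\pi_1N$, and $t,\lambda_t$ generate $\pi_1\partial N$. Moreover:
\begin{itemize}
\item[(a)] The Magnus expansion of $\lambda_g$ is $1+\partial_g\Omega+O(3)$.
\item[(b)] Setting $y=1$ makes the words $\lambda_{x_e}$ and $\lambda_t$ trivial.
\item[(c)] Setting $x=1$ makes $\lambda_{y_e}$ trivial for $e\neq1,2$, and turns $\lambda_{y_1},\lambda_{y_2}$ into words in $y_1,y_2,t$ which are trivial for $t=1$. In the quotient of $\pi_1N$ by all $x_e$, the element $t$ commutes with $y_1,y_2$, and $\lambda_t=[y_1,y_2]$.
\item[(d)] The word $\lambda_{x_e}$ does not involve $t$. Setting $x=1$ turns it into a word $\omega_e(y)$ with expansion $1+2q_e(y)+O(3)$.
\end{itemize}
\end{lemma}

{\em Proof.} Take the standard meridians in a disk at that end of the braid where $\sigma_0$ lies. Since $\sigma_1$ does not involve the strands $x_e$, the words $\lambda_{x_e}$ are those of $\sigma_0$. This gives (d), and (a) holds by construction. Setting generators equal to $1$ corresponds to deleting strands. Deleting $J_y$ leaves the trivial braid, and deleting $J_x$ leaves $\sigma_1$. This gives (b) and the first part of (c). Finally, zero-framed surgery on two of the Borromean rings turns the exterior of the third into (punctured torus)$\times S^1$, with the meridian $t$ as the circle factor. \qed

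\subsection{A decomposition of the $4$-ball}
Write $S^4=D_+\cup_{S^3}D_-$. Let $J_x\cup\beta$ bound standard disjoint disks in $D_+$, and let $J_y$ bound standard disjoint disks in $D_-$. Choose tubular neighborhoods of all these disks. Let $A$ be $D_+$ with the neighborhoods for $J_x\cup\beta$ removed and those for $J_y$ added. Let $B$ be $D_-$ with the neighborhoods for $J_y$ removed and those for $J_x$ added. In terms of Kirby diagrams,
\[
\begin{array}{lll}
A: & J_x\cup\beta\ \text{dotted}, & J_y\ \text{zero-framed};\\
B: & J_y\ \text{dotted}, & J_x\ \text{zero-framed}.
\end{array}
\]
The union $A\cup B$ is the complement in $S^4$ of a neighborhood of the disk bounded by $\beta$, so it is a $4$-ball. Its boundary is the union of two solid tori $\partial^+A$ and $\partial^+B$. Their cores are a meridian $\alpha$ of $\beta$ and $\beta$ itself, and they form the Hopf link. Also $A\cap B=N$.

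Take two copies $D_1,D_2$ of this ball, and form their boundary connected sum at a point of $\alpha\subset D_1$ and a point of $\beta\subset D_2$. It contains
\[
(M_0,\gamma)=(A\natural B,\ \alpha\#\beta).
\]
Push $M_0$ off the boundary of $D_1\natural D_2$ except near $\gamma$. The manifold $\partial^-M_0$ is the exterior of a connected sum of knots, so it consists of two copies of $N$ glued along an annulus. The meridian of $\alpha$ is $\lambda_t$ and that of $\beta$ is $t$. We orient the knots so that the gluing identifies $\lambda_t$ on the $A$-side with $t$ on the $B$-side. The manifold $M$ will be $M_0$ with one more $2$-handle.

\section{The Hopf link is $M$-slice} \label{Hopf section}

\subsection{Completion of the construction of $M$}
Let $c_A\subset D_1$ be the $2$-handle of $B$ attached along the component $x_1$. Regarded as a $2$-handle attached to $M_0$, it cancels the corresponding $1$-handle of $A$, and on the boundary it undoes the surgery on $x_1$. In the same way the $2$-handle $c_B\subset D_2$ of $A$ attached along $y_1$ cancels a $1$-handle of $B$.

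In the boundary of $M_0\cup c_A\cup c_B$, choose small balls around a point of each of these two circles. Join them by a tube in $\partial^-M_0$. The result is a $3$-ball $C$ which meets $c_A\cup c_B$ in a thickened trivial $2$-string tangle. Let $z\subset C$ be a curve that goes around the two strings as one of the Borromean rings goes around the other two. Thus $z\subset\partial^-M_0$ is a commutator of a conjugate of $x_1$ on the $A$-side and a conjugate of $y_1$ on the $B$-side.

The curve $z$ bounds an embedded disk in $C$ missing $c_A$, and another one missing $c_B$. Push these disks into an exterior collar of $C$, and thicken them to $2$-handles $h_1$ and $h_2$ attached to $M_0$. Define
\[
M=M_0\cup h_1\subset D_1\natural D_2 .
\]
Two embedded disks with the same boundary in a $3$-ball are isotopic relative to the boundary. So $M$ is carried to $M_0\cup h_2$ by an ambient isotopy fixing $\gamma$.

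\subsection{Proof of theorem \ref{main theorem}(1)} \label{Hopf proof}
The manifold $M_0\cup h_1$ lies in an arbitrarily small neighborhood of $M_0\cup c_B\subset A\natural D_2$. Squeezing $D_2$ into a small half-ball in $A$ gives an orientation-preserving diffeomorphism $D_1\natural D_2\to D^4$ which takes $A\natural D_2$ to $A$. Since $\beta$ is unknotted, we may assume that it takes $\gamma$ to $\alpha$. Follow it by an isotopy moving a neighborhood of $A$ into $A\smallsetminus N$. This gives an embedding $f_1\co(M,\gamma)\to(A\smallsetminus N,\alpha)$.

Similarly, $M_0\cup h_2$ lies near $M_0\cup c_A\subset D_1\natural B$, and squeezing $D_1$ gives an embedding $f_2\co (M,\gamma)\to(B\smallsetminus N,\beta)$. The two images are disjoint and their attaching curves form the Hopf link.

Take $f_1$ as the fixed embedding of $M$. Then $f_2$ is the composition of $f_1$ with an orientation-preserving diffeomorphism of $D^4$. The image of $f_1$ misses a small half-ball at the boundary, whose complement is again a half-ball. By the disk theorem, orientation-preserving embeddings of a half-ball in $(D^4,S^3)$ are unique up to ambient isotopy. Hence $f_2$ is standard. \qed

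\section{Linking of the handles} \label{linking section}

In this section and the next, $L=(l_1,\ldots,l_n)$ is weakly $M$-slice, with embeddings $f_1,\ldots,f_n$. Everything proved about $L$ applies equally to its sublinks.

\subsection{The complement}
After shrinking $M$ slightly, we may assume that the surfaces of contact $f_k(\partial^-M_0)$ are bicollared. Let $W$ be the closure of $D^4\smallsetminus\bigcup_kf_k(M_0)$. Note that the handles $f_k(h_1)$ lie in $W$. Put $G=\pi_1W$ and $H=H_1(W;\Z)$.

The $k$-th copy of $M_0$ gives two homomorphisms $\pi_1N\to G$, both based by one path in the link exterior. Denote the images of $(x_e,y_e,t)$ by
\[
(a^k_e,\ y^k_e,\ \tau^k)\ \text{ on the $A$-side},\qquad (x^k_e,\ b^k_e,\ m_k)\ \text{ on the $B$-side}.
\]
Then $m_k=\lambda_t(a^k,y^k,\tau^k)$ is a meridian of $l_k$, and we orient $l_k$ accordingly. If $\ell_k$ is the zero-framed longitude of $l_k$, then for some integer $n_k$
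\begin{equation} \label{longitude}
\ell_k^{\pm1}\,m_k^{n_k}=\tau^k\,u_k^{\pm1},\qquad\text{where } u_k=\lambda_t(x^k,b^k,m_k).
\end{equation}

By duality $W$ is connected, and $H_d(W)\cong\bigoplus_kH^{3-d}(M_0,\partial^+M_0)$ for $d=1,2$. The manifold $M_0$ has one $0$-handle, $73$ one-handles and $72$ two-handles. Its cellular boundary maps vanish, and $\gamma$ is homologous to the core of one of the $1$-handles. Consequently $H_2(W)$ has rank $72n$, and $H$ is freely generated by the belt circles $x^k_e,y^k_e$ of the $2$-handles. We call these basis elements {\em letters}, and write $H=H_x\oplus H_y$ accordingly.

The elements $m_k$ and $u_k$ vanish in $H$. Therefore so does $\ell_k$, and by (\ref{longitude}) so does $\tau^k$. The classes of $a^k_e$ and $b^k_e$ record how the $1$-handles link the $2$-handles. They satisfy
\begin{equation} \label{cubic}
\sum_k\pm\,\Omega_0(a^k,y^k)+\sum_k\pm\,\Omega_0(x^k,b^k)=0\quad\text{in }\Lambda^3H.
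\end{equation}
To see this, choose disjoint copies $A_k,B_k$ of $A,B$ in the interior of $f_k(M_0)$. Let $\widehat W$ be the complement of their interiors in $S^4\supset D^4$. By Alexander duality the letters are a basis of $H_1(\widehat W)$. The map $\widehat W\to K(H,1)$ sends $[\partial\widehat W]$ to zero in $H_3(K(H,1))=\Lambda^3H$. Each component of $\partial\widehat W$ is the zero-framed surgery on $J_x\cup J_y\cup\beta$ or on $J_x\cup J_y$. For the zero-framed surgery on a link with trivial linking numbers, the image of the fundamental class in $\Lambda^3H_1$ is, up to sign, the $3$-form of triple linking numbers (see \cite{CGO}). Since $\tau^k=0$ in $H$, equation (\ref{cubic}) follows.

\subsection{Solutions of the cubic equation}
Regard the $q_e$ as alternating bilinear forms on $\Z^{36}$, and collect them in a map $Q\co\Z^{36}\times\Z^{36}\to\Z^{36}$. The next lemma is proved in section \ref{matrix proof}.

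\begin{lemma} \label{matrix lemma} \sl
Suppose that integer $36\times36$ matrices $\Phi,\Psi$ satisfy
\begin{equation} \label{matrix equations}
Q(\Psi\xi,\Psi\eta)=\pm\Phi^TQ(\xi,\eta),\qquad Q(\Phi\xi,\Phi\eta)=\pm\Psi^TQ(\xi,\eta)
\end{equation}
identically in $\xi,\eta$. Then either $\Phi=\Psi=0$, or both matrices are invertible over $\Z$.
\end{lemma}

Given $i,j$, possibly equal, let $\Phi y^j$ be the component of $b^i$ along the letters $y^j$. Let $\Psi x^i$ be the component of $a^j$ along the letters $x^i$. Say that $B_i$ is {\em matched} with $A_j$ if $(\Phi,\Psi)\neq(0,0)$.

\begin{proposition} \label{matching} \sl
The classes of all $a^k_e$ lie in $H_x$, and those of all $b^k_e$ lie in $H_y$. If $B_i$ is matched with $A_j$, then $\Phi,\Psi$ satisfy (\ref{matrix equations}) and are invertible over $\Z$. Each $B_i$ is matched with at most one $A_j$, and conversely.
\end{proposition}

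{\em Proof.} Project (\ref{cubic}) to $\Lambda^3H_x$. The first sum disappears. If $\bar b$ denotes the $H_x$-component of $b$, we get
\[
\sum_k\pm\Big(3\sum_eq_e(x^k)\wedge\bar b^k_e+2\sum_ex^k_e\wedge q_e(\bar b^k)\Big)=0 .
\]
Suppose that $\bar b\neq0$, and write $\bar b^k_e=2^dc^k_e$ with $d$ maximal. Dividing by $2^d$ gives $\sum_{k,e}q_e(x^k)\wedge c^k_e\equiv0$ mod $2$. Fix $k$, an index $e=(r,r')$ and a letter $g$. Choose a sheet $s$ different from that of $g$. Among the three letters $(x^k)^+_{rs}$, $(x^k)^-_{r's}$, $g$, only the first two occur together in one of the forms $q$. So the coefficient of their product in the last sum is the coefficient of $g$ in $c^k_e$. Hence all $c^k_e$ are even, contrary to the choice of $d$. Thus $b^k_e\in H_y$. The same argument in $\Lambda^3H_y$, with the prime $3$, gives $a^k_e\in H_x$.

Now project (\ref{cubic}) to the span of the letters $x=x^i$ and $y=y^j$. What remains is $\Omega_0(x,\Phi y)=\pm\Omega_0(\Psi x,y)$. Its parts of type $xxy$ and $xyy$ are the two equations (\ref{matrix equations}), and lemma \ref{matrix lemma} applies.

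Suppose that $B_i$ is matched with $A_j$ and $A_{j'}$, with matrices $\Phi$ and $\Phi'$, and $j\neq j'$. Only $\Omega_0(x^i,b^i)$ contributes terms of type $x^iy^jy^{j'}$ to (\ref{cubic}). Their vanishing says that $Q(\Phi\xi,\Phi'\eta)=0$ for all $\xi,\eta$, which is impossible for invertible matrices. The converse statement is symmetric. \qed

\subsection{The relations in the complement}
Let $I$ be the augmentation ideal of $\Q G$ and let $R=\varprojlim\Q G/I^d$. Let $T$ be the algebra of non-commutative power series over $\Q$ in the letters. Sending the letter $g$ to $g-1$ defines a surjection $T\to R$. Its kernel $K$ lies in $\mm^2$, where $\mm$ denotes the augmentation ideal. Ideals in these algebras are taken to be closed. The {\em order} of an element is the largest $d$ such that it lies in $\mm^d$, and its {\em initial form} is its class in $\mm^d/\mm^{d+1}$.

Lift the elements $a^k_e,b^k_e,\tau^k,m_k$ to $1+\mm\subset T$ in any way. Then $K$ contains the $72n$ elements
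\begin{equation} \label{relations}
\lambda_{x_e}(a^k,y^k,\tau^k)-1,\qquad\lambda_{y_e}(x^k,b^k,m_k)-1 .
\end{equation}
By lemma \ref{words}(a) and proposition \ref{matching}, their quadratic parts are $2q_e(y^k)$ and $3q_e(x^k)$, up to terms in $H_x\wedge H_y$. In particular, these quadratic parts are linearly independent, and no non-trivial combination of them lies in $H_x\wedge H_y$. The following is a version of Stallings' theorem \cite{S}.

\begin{lemma} \label{presentation} \sl
The elements (\ref{relations}) generate $K$.
\end{lemma}

{\em Proof.} Work modulo $\mm^d$, $d\geq3$. Put $E=T/(\mm K+K\mm)$, and let $V$ be the image of $K$ in $E$. The elements (\ref{relations}) are independent in $V$. So it suffices to prove that $\dim V\leq 72n$.

The group $1+\mm E$ is a central extension of $1+I/I^d$ by $V$. Its pull-back to $G$ is determined by a class in $H^2(G;V)\subset H^2(W;V)={\rm Hom}(H_2(W;\Q),V)$. Let $V_0$ be the image of this homomorphism. Modulo $V_0$ the extension splits, giving a homomorphism $G\to1+\mm(E/V_0)$. The letters are a basis of $H$, so after correcting by a homomorphism $G\to V/V_0$ we may assume that each generator $g$ goes to $1+g$. The induced map $\Q G/I^d\to E/V_0$ is then a left inverse of the projection. Hence $V=V_0$, and $\dim V\leq\dim H_2(W;\Q)=72n$. \qed

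\medskip

The handle $f_k(h_1)$ shows that a commutator of conjugates of $a^k_1$ and $b^k_1$ is trivial in $G$. So $a^k_1\wedge b^k_1\in H_x\wedge H_y$ is a combination of the quadratic parts of (\ref{relations}), and it must be zero. Thus one of $a^k_1,b^k_1$ vanishes in $H$. By proposition \ref{matching}, {\em $A_k$ and $B_k$ cannot both be matched}.

The copies of $M$ are therefore divided into disjoint {\em pairs} $(i,j)$, where $i\neq j$ and $B_i$ is matched with $A_j$, and the remaining {\em single} copies. In a pair, call $i$ {\em active} and $j$ {\em passive}. In homology we have $b^i=\Phi y^j$ and $a^j=\Psi x^i$ for each pair, and all other $a^k_e,b^k_e$ vanish. The pairs of a sublink are the pairs of $L$ that it contains.

\section{An obstruction for all other links} \label{obstruction section}

Let $\ov T$ and $\ov R=\ov T/\ov K$ be the quotients of $T$ and $R$ by the letters $x^i$ of all active copies. In $\ov R$ all $a^k_e-1$ have order at least $2$. We also have
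\begin{equation} \label{meridians}
m_k=1+p(y^k)+O(3),\qquad \ell_k=1+\sum_{k'\neq k}\lk(l_k,l_{k'})\,p(y^{k'})+O(3).
\end{equation}
By lemma \ref{words}(c), only two of the relations $\lambda_{y_e}$ of an active copy survive in $\ov T$. So $\ov K$ is generated by elements whose initial forms are, up to non-zero factors,
\begin{equation} \label{initial forms}
\begin{gathered}
q_e(y^k)\ \ (\text{all }k),\qquad q_e(x^k)\ \ (k\text{ not active}),\\
[\,p(y^i),(\Phi y^j)_c\,]\ \ (\text{pairs }(i,j),\ c=1,2).
\end{gathered}
\end{equation}
We will play these against the remaining relations of $\pi_1N$, namely $\lambda_{y_e}=1$ on the $A$-side and $\lambda_{x_e}=1$ on the $B$-side.

\subsection{The linking number of a pair}

\begin{proposition} \label{linking number} \sl
For a pair $(i,j)$ we have $\lk(l_i,l_j)=\pm1$ and $p(\Phi y)=\pm p(y)$.
\end{proposition}

{\em Proof.} Consider an element of $\ov K$ of order at least $3$. The quadratic forms in (\ref{initial forms}) are independent. So its cubic part is a combination of the cubic forms in (\ref{initial forms}) and of the quadratic ones multiplied by a letter. Collect the terms consisting of the letter $y^i_2$ followed by two letters of $y^j$. Their sum is $y^i_2$ times a combination of the $q_e(y^j)$.

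Apply this to $\lambda_{y_1}(a^i,y^i,\tau^i)-1$. By lemma \ref{words}(a) and (c), it has order at least $3$. Its cubic part is $[y^i_2,\tau_{(2)}]$, where $\tau_{(2)}$ is the quadratic part of $\tau^i$, plus commutators of the letters $(y^i)^-_{r3}$ with quadratic terms. Hence the $y^jy^j$-component of $\tau_{(2)}$ is a combination of the $q_e(y^j)$. We have $u_i=1+p(\Phi y^j)+O(3)$, so (\ref{longitude}) and (\ref{meridians}) give
\[
p(\Phi y)=\pm\lk(l_i,l_j)\,p(y)+\sum_ec_e\,q_e(y)
\]
for some $c_e\in\Q$. The skew matrix of the left side has rank $2$. On the right side, the block pairing the letters $y^+$ with the letters $y^-$ consists of three diagonal copies of the $6\times6$ matrix $(c_e)$. Therefore all $c_e$ vanish. Finally, $p(\Phi y)$ is a primitive element of $\Lambda^2\Z^{36}$, because $\Phi$ is invertible over $\Z$. \qed

\subsection{Normal words}
By proposition \ref{linking number}, $(\Phi y)_1,(\Phi y)_2$ span the same plane as $y_1,y_2$. So we may replace the cubic forms in (\ref{initial forms}) by $[p(y^i),y^j_c]$, $c=1,2$. Order the letters so that those of the form $v^+_{r1}$ are the largest, followed by the $y^i_1$ with $i$ active, then by the other $y^k_1$, and then by the rest. The lexicographically largest words of the initial forms are then
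\[
v^+_{r1}v^-_{r'1}\quad(v=y^k,\text{ or }v=x^k\text{ with $k$ not active}),\qquad\quad y^i_1\,y^i_2\,y^j_c .
\]
Call these words {\em forbidden}, and call a word {\em normal} if it contains none of them.

Each relation rewrites a forbidden word in terms of smaller words of the same length and longer words. This rewriting terminates modulo every $\mm^d$. No two forbidden words overlap or contain one another. By the diamond lemma \cite{B}, the normal words form a topological basis of $\ov R$. Consequently they form a basis of the graded algebra $U=\bigoplus_d\mm^d/\mm^{d+1}$ of $\ov R$, and $U$ is presented by the forms (\ref{initial forms}). It also follows that any elements of $\ov K$ with these initial forms generate $\ov K$.

Call a letter {\em neutral} if no forbidden word begins or ends with it. Multiplication by a neutral letter, on either side, preserves normal words. All letters of sheet $2$ are neutral, and so is $y^k_2$ unless $k$ is passive.

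\begin{lemma} \label{neutral} \sl
Let $S$ be a set of neutral letters. If $\sum_{g\in S}[g,\delta_g]=0$ in $U$, then each $\delta_g$ is a polynomial in the letters of $S$.
\end{lemma}

{\em Proof.} Write the $\delta_g$ in terms of normal words. Then $\sum g\,\delta_g=\sum\delta_g\,g$ holds in the free algebra. So this element is invariant under cyclic rotation of words. Each of its words begins with a letter of $S$, and hence consists of such letters. \qed

\begin{proposition} \label{rigidity} \sl
The following equalities hold in $\ov R$.
\begin{enumerate}
\item For all $k$: $a^k_e=1$, $\omega_e(y^k)=1$ and $m_k=[y^k_1,y^k_2]$.
\item If $k$ is not active, then $b^k_e=1$. If $k$ is single, then $\ell_k=1$.
\item If $i$ is active, then $\omega_e(b^i)=1$ and $\ell_i=[b^i_1,b^i_2]^{\pm1}$.
\end{enumerate}
\end{proposition}

{\em Proof.} Fix $k$ and write $y=y^k$. Suppose that the $a^k_e-1$ are not all zero. Let $d\geq2$ be their minimal order, and let $\delta_{rr'}\in U_d$ be the class of $a^k_e-1$, where $e=(r,r')$. Consider the relation $\lambda_{y_c}(a^k,y,\tau^k)=1$ for a letter $y_c$ of sheet $2$. By lemma \ref{words}(c), every non-constant monomial in the expansion of $\lambda_{y_c}$ contains an $x$. So in degree $d+1$ only the terms of $\partial_{y_c}\big(2\sum x_e\wedge q_e(y)\big)$ contribute. They give
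\[
\sum_{r'}[y^-_{r'2},\delta_{rr'}]=0\ \text{ for all }r,\qquad\sum_r[y^+_{r2},\delta_{rr'}]=0\ \text{ for all }r'.
\]
By lemma \ref{neutral}, $\delta_{rr'}$ is a polynomial in the letters $y^-_{\bullet2}$ and also a polynomial in the letters $y^+_{\bullet2}$. Hence all $\delta_{rr'}$ vanish, a contradiction. So $a^k_e=1$, and the rest of (1) follows from lemma \ref{words}(c) and (d).

If $k$ is not active, the $b^k_e-1$ have order at least $2$. The same argument, applied to $\lambda_{x_c}(x^k,b^k,m_k)=1$ using lemma \ref{words}(b), gives $b^k_e=1$. Hence $u_k=1$. If $i$ is active, then $x^i_e=1$ in $\ov R$, so lemma \ref{words} gives $\omega_e(b^i)=1$ and $u_i=[b^i_1,b^i_2]$.

By (1) and lemma \ref{words}(c), $\tau^k$ commutes with $y_1$ and $y_2$. Suppose that $k$ is not passive and $\tau^k\neq1$. By lemma \ref{neutral}, the initial form of $\tau^k-1$ is a multiple of a positive power of $y_2$. But such a power does not commute with $y_1$ in $U$. So $\tau^k=1$.

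For $k$ not passive, (\ref{longitude}) now reads $\ell_k^{\pm1}m_k^{n_k}=u_k^{\pm1}$. The quadratic part of $u_k$ is zero if $k$ is single, and it is $\pm p(y^j)$ if $(k,j)$ is a pair. Comparison with (\ref{meridians}) gives $n_k=0$. This proves (2) and (3). \qed

\medskip

The last comparison also shows that an active component has non-zero linking number only with its partner.

\subsection{The longitude of an active component}
Suppose now that $j$ is single, and write $y=y^j$. Let $R_j\subset\ov R$ be the closed subalgebra generated by the letters $y$. The relations $\omega_e(y)=1$ show that $R_j$ is the closed span of the normal words in these letters. Call all other normal words {\em foreign}. In $U$, their span is preserved by multiplication by the letters $y$. The next lemma is proved in section \ref{cocycle proof}.

\begin{lemma} \label{cocycle lemma} \sl
Let $\varepsilon_e\in U_d$ be combinations of foreign words such that, for all $r,r'$,
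\begin{equation} \label{cocycle}
\sum_s\big([\varepsilon^+_{rs},y^-_{r's}]+[y^+_{rs},\varepsilon^-_{r's}]\big)=0 .
\end{equation}
Then $\varepsilon_e=[y_e,g]$ for all $e$, where $g\in U_{d-1}$ is a combination of foreign words.
\end{lemma}

\begin{lemma} \label{conjugation} \sl
Let $\Phi,\Psi$ be an invertible solution of (\ref{matrix equations}). Suppose that elements $b_e=1+(\Phi y)_e+O(2)$ of $\ov R$ satisfy $\omega_e(b)=1$ for all $e$. Then one unit of $\ov R$ conjugates all $b_e$ into $R_j$.
\end{lemma}

{\em Proof.} Suppose that $b_e=b'_e+\delta_e+O(d+1)$, where $d\geq2$, $b'_e\in R_j$, and $\delta_e$ is a combination of foreign words of length $d$. Then $\omega_e(b')\in R_j$. The difference $\omega_e(b)-\omega_e(b')$ has order at least $d+1$. Its class in $U_{d+1}$ is twice the derivative of $q_e$ at $\Phi y$ in the direction $\delta$, and it is foreign. Since $\omega_e(b)=1$, this derivative vanishes for every $e$.

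By (\ref{matrix equations}), the forms $q_e(\Phi v)$ span the same space as the forms $q_e(v)$. So $\varepsilon=\Phi^{-1}\delta$ satisfies (\ref{cocycle}), and $\delta_e=[(\Phi y)_e,g]$ by lemma \ref{cocycle lemma}. Conjugation by $1+g$ removes the terms $\delta_e$. Repeat this for $d=2,3,\ldots$; the product of the conjugating elements converges. \qed

\medskip

It remains to return from $\ov R$ to the link group $\Gamma=\pi_1(S^3\smallsetminus L)$. Let $\Gamma^d$ be its lower central series, and let $\varphi\co\Gamma\to\ov R^{\times}$ be the natural homomorphism. The following lemma is proved in section \ref{faithful proof}.

\begin{lemma} \label{faithful} \sl
Let $w\in\Gamma$.
\begin{enumerate}
\item If $\varphi(w)=1$, then $w\in\Gamma^d$ for all $d$.
\item If $j$ is single and $\varphi(w)$ is conjugate to $\varphi(m_j)$ in $\ov R^\times$, then $w$ is conjugate to $m_j$ in $\Gamma/\Gamma^d$ for all $d$.
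\end{enumerate}
\end{lemma}

\begin{proposition} \label{meridional} \sl
Let $(i,j)$ be a pair and let $L'=L\smallsetminus l_i$. In every nilpotent quotient of $\pi_1(S^3\smallsetminus L')$, the curve $l_i$ is conjugate to $m_j^{\pm1}$.
\end{proposition}

{\em Proof.} In this proof $\ov R$ and $\varphi$ refer to $L'$, in which $j$ is single. The inclusion of complements maps the algebra of $L$ to this one. By proposition \ref{rigidity}(3) and lemma \ref{conjugation}, $\varphi(l_i)$ is conjugate to an element $w\in R_j$.

By proposition \ref{rigidity}, in the generators (\ref{relations}) of $\ov K$ we may use the lifts $a^k=1$, $m_k=[y^k_1,y^k_2]$, and $b^k=1$ for $k$ not active. Now kill all letters except $y^j$. By lemma \ref{words}, this fixes the relations $\omega_e(y^j)-1$ and sends the other generators to zero. So it defines a retraction $\rho\co\ov R\to R_j$.

The homomorphism $\rho\varphi$ kills all meridians except $m_j$, so it factors through the group of the knot $l_j$. The nilpotent quotients of a knot group are cyclic. Hence $\rho\varphi(l_i)=\varphi(m_j)^{\lk(l_i,l_j)}=\varphi(m_j)^{\pm1}$. Thus $w=\rho(w)$ is conjugate to $\varphi(m_j)^{\pm1}$, and lemma \ref{faithful}(2) applies to $l_i^{\pm1}$. \qed

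\subsection{Proof of theorem \ref{main theorem}(2)}
Consider first a sublink containing no pair. By proposition \ref{rigidity}(2) and lemma \ref{faithful}(1), its longitudes lie in all terms of the lower central series of its group. So all of its $\bar\mu$-invariants vanish \cite{M2}, including the linking numbers. The two components of a pair have linking number $\pm1$.

Let $L_0$ be the split union of one Hopf link for each pair and one unknot for each single copy, oriented to have the same linking numbers as $L$. If a multi-index contains no pair, the corresponding invariants of $L$ and $L_0$ are both zero. If it contains a pair and has length at least $3$, both invariants are defined modulo $1$. So $L$ and $L_0$ have the same $\bar\mu$-invariants.

We show by induction on $n$ that $L$ is link-homotopic to $L_0$. We use Milnor's theorem \cite[Theorem 3]{M1}: two curves that are conjugate in the Milnor group of a link $L'$ give link-homotopic links when added to $L'$. Recall that the Milnor group is a nilpotent quotient of $\pi_1(S^3\smallsetminus L')$.

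If some $k$ is single, then $l_k$ is trivial in the Milnor group of $L'=L\smallsetminus l_k$, by proposition \ref{rigidity}(2) and lemma \ref{faithful}(1). So $L$ is link-homotopic to the split union of $L'$ and an unknot. Otherwise choose a pair $(i,j)$ and put $L'=L\smallsetminus l_i$. By proposition \ref{meridional}, $L$ is link-homotopic to $L'$ together with a small meridian of $l_j$. By induction $L'$ is link-homotopic to a split union in which $l_j$ is a split unknot. The small meridian can be carried along this link homotopy. In both cases we reach $L_0$. \qed

\section{The A-B slice problem} \label{AB section}

By section \ref{Hopf proof}, $M$ embeds in both sides of the decomposition $D^4=A\cup B$. So theorem \ref{main theorem} has the following consequence.

\begin{cor} \sl
Suppose that the components of a link bound disjoint topologically embedded manifolds in $D^4$, each of which is a copy of either $(A,\alpha)$ or $(B,\beta)$. If the link has trivial linking numbers, then it is homotopically trivial and all of its $\bar\mu$-invariants vanish.
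\end{cor}

Thus each side of this decomposition obstructs all generalized Borromean rings, whatever embeddings are used. This is opposite to the behavior of the decomposition in \cite{K1}, where every link with trivial linking numbers bounds copies of both sides. The corollary concerns a single decomposition and does not settle the A-B slice problem, for which homotopy solutions are known \cite{FK}. A counterexample to the disk embedding conjecture has recently been announced in \cite{O}; our arguments are independent of it.

Two questions are left open. Is there a manifold $M$ whose $M$-slice links include the Hopf link and are all {\em concordant} to split unions of Hopf links and unknots? Our proof uses only nilpotent quotients; for example, it does not decide whether the Whitehead double of the Borromean rings is $M$-slice. And does theorem \ref{main theorem} have an analogue with an arbitrary link and its sublinks in place of the Hopf link and the unknot?

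\section{Appendix: detailed calculations}

\subsection{Proof of lemma \ref{matrix lemma}} \label{matrix proof}
Let $F$ be a field. View $\xi\in F^{36}$ as a pair of $6\times3$ matrices $\xi^\pm$, and view the values of $Q$ as $6\times6$ matrices. Then
\[
Q(\xi,\eta)=\xi^+(\eta^-)^T-\eta^+(\xi^-)^T .
\]
Let $S\subset F^{36}$ be a non-zero subspace. Let $C^\pm\subset F^6$ be the span of the columns of all $\xi^\pm$ with $\xi\in S$, and put $c_\pm=\dim C^\pm$. Then $\dim S\leq3c_++3c_-$. The span of $Q(S,F^{36})$ is $C^+\otimes F^6+F^6\otimes C^-$, of dimension $6c_++6c_--c_+c_-$. This exceeds $3c_++3c_-$ by $9-(c_+-3)(c_--3)$, which is positive unless $c_+=c_-=6$. So the span is either all of $F^{36}$ or of dimension greater than $\dim S$.

Consider $\Phi,\Psi$ over $F$, and suppose that they are not both invertible. By symmetry we may assume that $S=\ker\Psi$ is non-zero and $\dim S\geq\dim\ker\Phi$. By (\ref{matrix equations}), $Q(S,F^{36})\subset\ker\Phi^T$. So this span is all of $F^{36}$. It follows that $\Phi=0$ and $\dim S=36$, that is, $\Psi=0$.

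Thus if the two matrices are not both invertible over $\Z$, they both vanish modulo some prime $P$. The values of $Q$ span $\Z^{36}$. So by (\ref{matrix equations}), if both vanish modulo $P^d$, then both vanish modulo $P^{2d}$. Hence they are zero. \qed

\subsection{Proof of lemma \ref{cocycle lemma}} \label{cocycle proof}
Define the {\em height} of a foreign word to be the number of letters of $y=y^j$ preceding its first other letter. Since $j$ is single, the only forbidden words involving $y$ are the $y^+_{r1}y^-_{r'1}$. So in $U$, right multiplication by a letter of $y$ preserves height, and left multiplication raises it by one.

Suppose that $\varepsilon\neq0$. Let $h$ be the maximal height occurring in the $\varepsilon_e$, and let $\bar\varepsilon_e$ be the parts of height $h$. The terms of height $h+1$ in (\ref{cocycle}) give
\begin{equation} \label{one sided}
\sum_s\big(y^+_{rs}\,\bar\varepsilon^-_{r's}-y^-_{r's}\,\bar\varepsilon^+_{rs}\big)=0 .
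\end{equation}
Write $\bar\varepsilon^-_{r'1}=\zeta_{r'}+\sum_{r''}y^-_{r''1}\,g_{r'r''}$, where no word of $\zeta_{r'}$ begins with a letter $y^-_{r''1}$. Substitute this in (\ref{one sided}), and use the relation
\[
y^+_{r1}y^-_{r''1}=y^-_{r''1}y^+_{r1}-\sum_{s=2,3}\big(y^+_{rs}y^-_{r''s}-y^-_{r''s}y^+_{rs}\big).
\]
The words of $y^+_{r1}\zeta_{r'}$ are normal. Left multiplication by any letter of $y$ other than the $y^+_{\bullet1}$ preserves normal words. So we can sort the resulting equation by first letters:
\begin{itemize}
\item The letter $y^+_{r1}$ gives $\zeta_{r'}=0$.
\item The letter $y^-_{r''2}$, for $r''\neq r'$, gives $y^+_{r2}\,g_{r'r''}=0$, so $g_{r'r''}=0$.
\item The letters $y^-_{r's}$ give $\bar\varepsilon^+_{rs}=y^+_{rs}\,g_{r'r'}$ for all $s$. The case $s=2$ shows that $g=g_{r'r'}$ is independent of $r'$.
\item The letters $y^+_{rs}$, for $s=2,3$, give $\bar\varepsilon^-_{r's}=y^-_{r's}\,g$.
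\end{itemize}
Hence $\bar\varepsilon_e=y_eg$ for all $e$. It follows that $h\geq1$ and that $g$ is foreign of height $h-1$. The elements $\varepsilon_e-[y_e,g]$ again satisfy (\ref{cocycle}), and they have smaller height. Induction on $h$ completes the proof. \qed

\subsection{Proof of lemma \ref{faithful}} \label{faithful proof}
Let $\hh$ be the graded Lie ring with generators $Z_1,\ldots,Z_n$ and relations $[Z_i,Z_j]=0$ for the pairs $(i,j)$. Let $\mathcal A$ be its enveloping ring. A partially commutative Lie ring such as $\hh$ is a free abelian group \cite{DK}. So by the Poincar\'e--Birkhoff--Witt theorem, $\hh$ is an additive direct summand of $\mathcal A$.

For a pair $(i,j)$, the meridian $m_i$ commutes with $\ell_i$, and $\ell_i\equiv m_j^{\pm1}$ modulo $\Gamma^2$. So $Z_k\mapsto m_k$ defines a surjection $\hh\to\bigoplus_d\Gamma^d/\Gamma^{d+1}$. Put $p_k=p(y^k)$, and define $\theta\co\mathcal A\to U$ by $Z_k\mapsto p_k$. By (\ref{meridians}), if $u\in\Gamma^d$ is represented by $\tilde u\in\hh_d$, then
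\begin{equation} \label{leading}
\varphi(u)=1+\theta(\tilde u)+O(2d+1).
\end{equation}

Call the words $y^k_1y^k_2$ {\em blocks}. The ring $\mathcal A$ has a basis consisting of the monomials that contain no $Z_iZ_j$ with $i$ active and $j$ its partner. For such a monomial, the largest word of its image under $\theta$ is the corresponding product of blocks. This word is normal and has coefficient $1$, and every normal product of blocks arises in this way. Hence $\theta$ is injective, and the largest word of a non-zero homogeneous element of $\theta(\mathcal A)$ is a product of blocks with an integer coefficient. Part (1) follows from (\ref{leading}) by induction on $d$.

Now let $j$ be single, so that $y^j_1$ and $y^j_2$ are neutral. We claim that for homogeneous $g\in U$,
\begin{equation} \label{centralizer}
[g,p_j]=0\ \Rightarrow\ g\in\Q[p_j],\qquad[g,p_j]\in\theta(\mathcal A)\ \Rightarrow\ g\in\theta(\mathcal A)+\Q[p_j].
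\end{equation}
Let $v$ be the largest word of $g$. If $v$ is a power of $y^j_1y^j_2$, subtract a multiple of a power of $p_j$. Otherwise the normal words $v\,y^j_1y^j_2$ and $y^j_1y^j_2\,v$ are distinct. The larger of them is the largest word of $[g,p_j]$, and up to sign it has the coefficient that $v$ has in $g$. This cannot happen if $[g,p_j]=0$. If $[g,p_j]\in\theta(\mathcal A)$, it shows that $v$ is a product of blocks with an integer coefficient, and we subtract the corresponding element of $\theta(\mathcal A)$. Each step lowers $v$, which proves (\ref{centralizer}).

To prove (2), compare quadratic parts to see that $w\equiv m_j$ modulo $\Gamma^2$. Suppose that, after a conjugation in $\Gamma$, we have $w=u\,m_j$ with $u\in\Gamma^d$, $d\geq2$. By hypothesis $\varphi(u)=g\,\varphi(m_j)\,g^{-1}\varphi(m_j)^{-1}$ for some $g\in1+\mm$. If $g=1+g_c+O(c+1)$, with $g_c$ of degree $c$, then $\varphi(u)=1+[g_c,p_j]+O(c+3)$.

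If $c<2d-2$, then $[g_c,p_j]=0$ by (\ref{leading}), so $g_c\in\Q[p_j]$. We can then raise $c$ by multiplying $g$ on the right by a polynomial in $\varphi(m_j)$. So assume that $c=2d-2$. Then $\theta(\tilde u)=[g_c,p_j]$. By (\ref{centralizer}), $\tilde u=[\zeta,Z_j]$ for some $\zeta\in\mathcal A$ of degree $d-1$, and we may assume that $\zeta$ has no term $Z_j^{d-1}$.

We check that $\zeta\in\hh$. This is clear for $d=2$, so let $d>2$. Symmetrization provides a graded complement to $\hh\otimes\Q$ in $\mathcal A\otimes\Q$ which is invariant under the adjoint action. The component of $\zeta$ in this complement commutes with $Z_j$, so by (\ref{centralizer}) it is a multiple of $Z_j^{d-1}$. This monomial occurs neither in $\zeta$ nor in any Lie element, so the component is zero. Thus $\zeta\in(\hh\otimes\Q)\cap\mathcal A=\hh$.

Let $\hat\zeta\in\Gamma^{d-1}$ represent $\zeta$. Then $\hat\zeta^{-1}w\,\hat\zeta\equiv m_j$ modulo $\Gamma^{d+1}$. This completes the induction. \qed

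\end{document}
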